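# THE EXACT MAXIMUM BIAS FUNCTION OF MM-ESTIMATES OF REGRESSION

Claude

*Autonomous unpublished manuscript*

Berrendero, Mendes and Tyler obtained lower and upper bounds for the maximum bias of an *MM*-estimate of regression. We show that, for the usual loss functions, their lower bound is the exact maximum bias whenever their theorem applies. This holds for arbitrary carriers, an unknown intercept and a class of error distributions containing the normal and the logistic. Under the Gaussian model, we determine the whole maximum bias function of every biweight *MM*-estimate with a 50% breakdown point. We also exhibit *MM*-estimates whose maximum bias is strictly smaller than that of their initial *S*-estimate at every level of contamination below the breakdown point.

**1. Introduction.** Yohai's [9] *MM*-estimates are computed in two stages. An *S*-estimate [7] supplies a residual scale, and a second bounded loss is then minimized with this scale held fixed. The same outliers act on both stages, which makes the maximum bias difficult to compute. In particular, the method of Berrendero and Zamar [3], which covers *S*-, $\tau$- and *CM*-estimates, does not apply.

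For elliptical carriers, a lower bound was given by Martin, Yohai and Zamar [6] and an upper bound by Hennig [4]. Berrendero, Mendes and Tyler [2, Theorem 3.1] improved the former and extended both to general carriers, under a side condition which forces the *MM*-estimate to be more biased than the *S*-estimate. Related work concerns the choice of the loss function [8] and larger neighborhoods [1], but we know of no later sharpening of these bounds. They can be far apart. For the 95% efficient biweight estimate under the Gaussian model, they separate near $\varepsilon=0.33$, and the upper bound is infinite for $\varepsilon\ge 3/8$, although the breakdown point is $1/2$.

In this paper we close this gap, and we also treat the case in which the side condition fails. The starting point is an inequality used by Yohai [9] to find the breakdown point: the minimum of the second loss cannot exceed the minimum of the first. We use it to show that small values of the scale can be discarded. The remaining values are handled by sign change arguments of the kind developed by Karlin [5].

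Section 2 fixes the notation. Section 3 gives a sharper upper bound for general models, and the exact maximum bias for arbitrary carriers. Section 4 gives complete curves under the Gaussian and Cauchy models. Section 5 shows that an *MM*-estimate can strictly dominate its initial *S*-estimate. Proofs are collected in the Appendix.

**2. The regression model and the known bounds.** Let $H_o$ be the distribution of $(y,\mathbf x)$, where $y=\alpha_o+\mathbf x'\theta_o+u$ and $u$ is independent of $\mathbf x\in\mathbb R^p$. As in [2], we use equivariance to take $(\alpha_o,\theta_o)=0$, and we measure the bias of a slope by its Euclidean norm. The following conditions are in force throughout.

A1. The density $f$ of $u$ is even, continuous and strictly decreasing on $(0,\infty)$.

A2. $P(\mathbf x'\theta=c)<1$ for all $\theta\ne0$ and $c\in\mathbb R$.

A3. The losses $\rho_1,\rho_2$ are even, continuous and nondecreasing on $[0,\infty)$, with $\rho_i(0)=0$ and $\rho_i(\infty)=1$. Also, $\rho_2\le\rho_1$ and $\rho_2\neq\rho_1$.

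These are the conditions of [2], except that we do not allow jumps in the losses. In practice one takes

$$\rho_1=\rho,\qquad \rho_2=\rho(\cdot/k),\qquad k>1. \tag{2.1}$$

Fix $0<b<1$ and $0<\varepsilon<\min\{b,1-b\}$, and put
$$\eta=\frac{\varepsilon}{1-\varepsilon},\qquad \bar b=\frac b{1-\varepsilon}.$$
Let $V_\varepsilon$ be the set of distributions $H=(1-\varepsilon)H_o+\varepsilon H^*$. For $\beta=(\alpha,\theta)$, write $e_\beta=y-\alpha-\mathbf x'\theta$ and
$$G_i(\beta,s)=E_{H_o}\rho_i(e_\beta/s),\qquad g_i(s)=G_i(0,s),$$
$$L_i(\beta,s)=G_i(\beta,s)+\eta E_{H^*}\rho_i(e_\beta/s).$$

The *S*-scale $s(H)$ is the infimum of those $s$ for which $L_1(\beta,s)\le\bar b$ for some $\beta$. The *S*-estimate minimizes $L_1(\cdot,s(H))$, and the *MM*-estimate minimizes $L_2(\cdot,s(H))$. Their maximum biases $B_S=B_S(\varepsilon)$ and $B_{MM}=B_{MM}(\varepsilon)$ are the suprema of the norm of the slope over $V_\varepsilon$. The bias is taken to be infinite if no minimizer exists. Our results hold for any choice among multiple minimizers.

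Define $\gamma<\sigma$ and $\tilde\sigma<\sigma$ by
$$g_1(\gamma)=\bar b,\qquad g_1(\sigma)=g_2(\tilde\sigma)=\bar b-\eta,$$
and let
$$M_i(\theta,s)=\min_\alpha G_i((\alpha,\theta),s)-g_i(s),\qquad t_i(s)=\sup\{\|\theta\|:M_i(\theta,s)\le\eta\}.$$

By Theorem 1 of [3], $B_S=t_1(\sigma)$. Likewise, $\tilde B_S=t_2(\tilde\sigma)$ is the maximum bias of the *S*-estimate based on $\rho_2$ and $b$. Under (2.1) we have $t_2(s)=t_1(ks)$ and $\tilde\sigma=\sigma/k$, so that $\tilde B_S=B_S$.

Put $\ell=\ell(\varepsilon)=t_2(\sigma)$. In this notation, Theorem 3.1 of [2] states that

$$\ell>B_S\quad\Longrightarrow\quad \ell\le B_{MM}\le\sup_{\gamma\le s\le\sigma}t_2(s). \tag{2.2}$$

**3. Maximum bias functions for general carriers.**

3.1. *A sharper upper bound.* The first result needs no further assumptions.

THEOREM 3.1. *Under* A1–A3, *there is a $\sigma'\in(\tilde\sigma,\sigma)$ such that*
$$B_{MM}\le\sup\{t_2(s):\max(\gamma,\sigma')\le s\le\sigma\}. \tag{3.1}$$

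Under (2.1), therefore, only scales between $\sigma/k$ and $\sigma$ matter. By contrast, the ratio $\sigma/\gamma$ in (2.2) diverges as $\varepsilon\uparrow\min\{b,1-b\}$.

3.2. *The exact maximum bias.* To locate the supremum in (3.1) we use two shape conditions. Neither involves the carriers.

A4. $\rho_2$ is absolutely continuous, and $z\mapsto e^z\rho_2'(e^z)$ is log-concave (the value zero is allowed).

A5. $f$ has a locally absolutely continuous derivative, and a version of $f''/f$ is strictly increasing on $(0,\infty)$.

Condition A4 holds for the biweight, Welsch, Hampel and Andrews losses. Condition A5 holds for the normal, logistic and hyperbolic secant densities, for which $f''/f$ equals $x^2-1$, $1-6f(x)$ and $1-2\operatorname{sech}^2x$, respectively. It also holds for $f\propto\exp(-|x|^q)$ with $1<q\le2$.

As in [2], the *Gaussian model* and the *Cauchy model* are those in which $u,x_1,\dots,x_p$ are independent standard normal or standard Cauchy variables, respectively.

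THEOREM 3.2. *Assume* A1–A4, *and either* A5 *or the Cauchy model. Then:*

(i) $B_{MM}\le\max\{\ell,\tilde B_S\}$;

(ii) *if $\ell>B_S$ and $\ell\ge\tilde B_S$, then $B_{MM}=\ell$;*

(iii) *if $\ell<\tilde B_S<\infty$, then $B_{MM}<\tilde B_S$.*

Under (2.1), the hypothesis in (ii) is exactly the side condition in (2.2). The two possibilities are then separated by a single value of the tuning constant.

COROLLARY 3.1. *In the setting of Theorem* 3.2, *assume* (2.1) *and $B_S<\infty$. There is a $k_\varepsilon\in[1,\infty)$ such that*
$$B_{MM}=\ell>B_S\quad\text{for }k>k_\varepsilon,\qquad B_{MM}<B_S\quad\text{for }1<k<k_\varepsilon.$$

We do not know whether (ii) holds under A1–A3 alone.

**4. Maximum bias functions for two special cases.** In this section and the next, we assume (2.1) with the biweight loss $\rho(x)=1-(1-x^2)_+^3$. Let $Z$ have the error distribution, and write
$$g(s)=E\rho(Z/s),\qquad n(s)=1-g(s),\qquad\phi(s)=sn'(s).$$

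Under the Gaussian and Cauchy models, $y-\mathbf x'\theta$ is distributed as $\tau Z$, with $\tau=(1+\|\theta\|^2)^{1/2}$ and $\tau=1+\sum|\theta_j|$, respectively. The minimum in $M_i$ is attained at $\alpha=0$. Hence $B_S$ corresponds to $\tau=\sigma/\gamma$, and $\ell$ corresponds to
$$\tau_\ell=\frac{k\sigma}{g^{-1}[g(k\sigma)+\eta]}.$$
The side condition $\ell>B_S$ becomes

$$n(k\sigma)-n(k\gamma)<\eta. \tag{4.1}$$

4.1. *The usual tuning constants.* For the estimates in common use, (4.1) holds all the way to the breakdown point.

THEOREM 4.1. *Let $b\le1/2$. For every $0<\varepsilon<b$:*

(i) *under the Gaussian model, $B_{MM}(\varepsilon)=(\tau_\ell^2-1)^{1/2}$ whenever $k\ge1.9$;*

(ii) *under the Cauchy model, $B_{MM}(\varepsilon)=\tau_\ell-1$ whenever $k>1$.*

For $b=1/2$, the Gaussian efficiency is about 76% at $k=1.9$, 85% at $k=2.2$ and 95% at $k=3$. With $k=3$, part (i) gives $B_{MM}(0.40)\approx12.9$ and $B_{MM}(0.45)\approx34.6$. The upper bound in (2.2) is infinite at both points, because $n(3\gamma)\le3n(\gamma)\le\eta$ for $\varepsilon\ge3/8$.

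4.2. *All tuning constants under the Gaussian model.* When (4.1) fails, we must also consider outliers which leave a nonzero residual at the biased fit in order to inflate the scale. For $\gamma\le v\le\sigma$, define $r(v)\in[0,1]$ by
$$\eta\rho(r(v))=n(v)-n(\gamma),$$
and let
$$\mathcal F=\{(v,s):\gamma\le v\le s\le\sigma,\ \ g(kv)+\eta\rho(r(v)/k)\le g(ks)+\eta\}.$$

THEOREM 4.2. *Assume the Gaussian model, with $b=1/2$, $k>1$ and $0<\varepsilon<1/2$. Then*
$$[1+B_{MM}^2(\varepsilon)]^{1/2}=\begin{cases}\tau_\ell,&\text{if (4.1) holds},\\[2pt] \max\{s/v:(v,s)\in\mathcal F\},&\text{otherwise}.\end{cases}$$

**5. Strict bias-inadmissibility of the biweight *S*-estimate.** Theorem 6.3 of [2] constructs *CM*-estimates which dominate an *S*-estimate under the Gaussian model. Their maximum bias equals $B_S$ once $\varepsilon$ is large enough; see (A.44) there. For the biweight with a 50% breakdown point, an *MM*-estimate gives a strict improvement at every $\varepsilon$, and one tuning constant works for a large family of carriers.

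THEOREM 5.1. *Let $u$ be normal. Suppose that, for each $\theta\ne0$, the distribution of $\mathbf x'\theta$ is a mixture of centered normal distributions with positive variances. If $b=1/2$ and $1<k\le1.4$, then*
$$B_{MM}(\varepsilon)<B_S(\varepsilon)<\infty\qquad\text{for all }0<\varepsilon<1/2.$$

The carriers may be normal, multivariate $t$ or independent Cauchy, for example. At $k=1.4$ the efficiency is about 53%, against 28.7% for the *S*-estimate. The dominating *CM*-estimate in [2] has the higher efficiency of 61.1%.

REMARK 5.1. The constants 1.4 and 1.9 are not claimed to be optimal. Under the Gaussian model, $n(s)/s$ has a positive limit at zero and $g(s)\sim3/s^2$ at infinity. For $b=1/2$, it follows that
$$\frac{n(k\sigma)-n(k\gamma)-\eta}{n(\gamma)}\longrightarrow 2-k-k^{-2}\qquad\text{as }\varepsilon\uparrow1/2.$$
Thus neither constant can be moved past $(1+\sqrt5)/2$.

## APPENDIX

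We first record some elementary facts. By A1 and A3, the function $\Gamma_i(\mu,s)=E\rho_i((u-\mu)/s)$ is continuous and strictly decreasing in $s$. It is even in $\mu$ and increases strictly to 1 with $|\mu|$.

Since $G_i(\beta,s)=E\Gamma_i(\alpha+\mathbf x'\theta,s)$, we have $G_i\ge g_i$. Also, $G_i\to1$ as $|\alpha|\to\infty$, uniformly for bounded $\theta$, so the minimum defining $M_i$ is attained. As $\rho_i$ is uniformly continuous, $G_i$ is continuous in $\theta$ uniformly in $\alpha$, and so $M_i$ is continuous in $\theta$.

Finally, A2 gives $M_i(\lambda\theta,s)<M_i(\theta,s)$ for $\theta\neq0$ and $0\le\lambda<1$. Hence "$\le\eta$" may be replaced by "$<\eta$" in the definition of $t_i$.

LEMMA A.1. *There is a $c>0$ such that, for every $H\in V_\varepsilon$ and $s=s(H)$,*
$$\gamma\le s\le\sigma,\qquad\inf_\beta L_1(\beta,s)=\bar b,\qquad\inf_\beta L_2(\beta,s)<\bar b-c.$$

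PROOF. The function $z\mapsto\rho_1(e^z)$ is uniformly continuous. Therefore $\inf_\beta L_1(\beta,s)$ is continuous in $s$. It is also nonincreasing and lies between $g_1(s)$ and $g_1(s)+\eta$. This gives the first two assertions.

Fix $b'\in(\bar b,1)$, and choose $A>0$ with $\Gamma_1(A,\sigma)>b'$. If $s\le\sigma$ and $G_1(\beta,s)\le b'$, then
$$P(|\alpha+\mathbf x'\theta|\le A)\ge1-b'/\Gamma_1(A,\sigma)>0.$$
Because $f>0$, the continuous function $\Gamma_1-\Gamma_2$ is positive, and so it is bounded away from zero on $[-A,A]\times[\gamma,\sigma]$. Hence there is a $c>0$, not depending on $H$, such that $G_1-G_2\ge2c$ whenever $s\in[\gamma,\sigma]$ and $G_1\le b'$.

Now take $\beta$ with $L_1(\beta,s)<\min\{b',\bar b+c\}$. Since $\rho_2\le\rho_1$, we get $L_2(\beta,s)\le L_1(\beta,s)-2c<\bar b-c$. □

PROOF OF THEOREM 3.1. Since $g_2(\sigma)<\bar b-\eta$, we may decrease $c$ so that the equation $g_2(\sigma')=\bar b-\eta-c$ has a solution $\sigma'\in(\tilde\sigma,\sigma)$. Let $H\in V_\varepsilon$ and $s=s(H)$. The closed set
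$$C=\{\beta:L_2(\beta,s)\le\min[\bar b-c,\ g_2(s)+\eta]\}$$
is nonempty, by Lemma A.1 and the inequality $L_2(0,s)\le g_2(s)+\eta$.

Let $\beta\in C$. If $s\ge\sigma'$, we use $G_2(\beta,s)\le g_2(s)+\eta$ to get $\|\theta\|\le t_2(s)$. If $s<\sigma'$, then $\sigma'>\gamma$ and
$$G_2(\beta,\sigma')\le G_2(\beta,s)\le\bar b-c=g_2(\sigma')+\eta,$$
so $\|\theta\|\le t_2(\sigma')$. In both cases $\|\theta\|$ is at most the right side of (3.1).

Suppose that this quantity is finite. The intercepts in $C$ are then bounded too, since $G_2\le\bar b<1$ on $C$. Thus $C$ is compact, minimizers exist, and all of them lie in $C$. □

The next lemma supplies all of our lower bounds. It is a variant of the high leverage construction in [2] and [6], with a residual of size $r$ added.

LEMMA A.2. *Let $\beta^*=(\alpha^*,\theta^*)$, $0<s\le\sigma$ and $r\ge0$ satisfy the following conditions:*

(a) $\rho_1(r-a)+\rho_1(r+a)\ge2\rho_1(r)$ *for all $a$;*

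(b) $\min_\alpha G_1((\alpha,\theta^*),s)+\eta\rho_1(r)\ge\bar b$;

(c) *either $s=\sigma$ or $G_1(\beta^*,s)+\eta\rho_1(r)=\bar b$;*

(d) $G_2(\beta^*,s)+\eta\rho_2(r)<g_2(s)+\eta$.

*Then $B_{MM}\ge\|\theta^*\|$.*

PROOF. Under $H_j^*$, let $\mathbf x\sim N(0,j^2I)$ and $y=\alpha^*+\mathbf x'\theta^*\pm rs$, with an independent fair sign. Let $s_j$ be the resulting *S*-scale. If $\|\theta-\theta^*\|\ge h>0$, the density of $e_\beta$ under $H_j^*$ is at most $1/(jh)$. Hence

$$E_{H_j^*}\rho_i(e_\beta/s')\to1\quad\text{uniformly over }\alpha\in\mathbb R,\ \|\theta-\theta^*\|\ge h,\ s'\le\sigma. \tag{A.1}$$

We claim that $s_j\to s$. By (c), $s_j\le s$. Suppose that $s_j<s'<s$ along a subsequence, and choose $\beta_j$ with $L_1(\beta_j,s')\le\bar b$. Along a further subsequence, one of two cases occurs.

If $\theta_j$ stays away from $\theta^*$, then (A.1) gives $\bar b\ge g_1(s')+\eta>g_1(\sigma)+\eta=\bar b$, which is impossible.

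If $\theta_j\to\theta^*$, then conditioning on $\mathbf x$ and using (a) gives $E_{H_j^*}\rho_1(e_{\beta_j}/s')\ge\rho_1(r)$. In the limit,
$$\bar b\ge\min_\alpha G_1((\alpha,\theta^*),s')+\eta\rho_1(r).$$
This contradicts (b), because $s'<s$. The claim follows.

Consequently, $L_2(\beta^*,s_j)$ tends to the left side of (d). By (A.1), the infimum of $L_2(\beta,s_j)$ over $\|\theta-\theta^*\|\ge h$ has lower limit at least $g_2(s)+\eta$. So, for large $j$, every minimizer has its slope within $h$ of $\theta^*$. □

LEMMA A.3. *Assume* A4. *Let $X$ and $X_0$ be positive random variables whose densities satisfy $p<p_0$ on $(0,x_0)$ and $p>p_0$ on $(x_0,\infty)$. Put $F(s)=E\rho_2(X/s)-E\rho_2(X_0/s)$. If $F'(s)\le0$, then $F'(s')<0$ for every $s'>s$. In particular,*
$$F(s)>\min\{F(s_1),F(s_2)\}\qquad\text{whenever }s_1<s<s_2. \tag{A.2}$$

PROOF. Let $\kappa_s(x)=(x/s)\rho_2'(x/s)$, which is bounded by A4. Then
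$$J(s):=sF'(s)=\int_0^\infty(p_0-p)\kappa_s\,dx.$$
For $s'>s$, log-concavity shows that $\kappa_{s'}(x)\kappa_s(x_0)-\kappa_s(x)\kappa_{s'}(x_0)$ is nonpositive for $x<x_0$ and nonnegative for $x>x_0$. Therefore
$$\kappa_s(x_0)J(s')\le\kappa_{s'}(x_0)J(s).$$

Suppose that $J(s)\le0$. If $\kappa_s(x_0)>0$, the last inequality is strict, because $\kappa_s$ and $\kappa_{s'}$ are distinct probability densities with respect to $dx/x$. Thus $J(s')<0$.

If $\kappa_s(x_0)=0$, the interval on which $\kappa_s>0$ lies on one side of $x_0$. As $J(s)\le0$, it lies to the right. The same is then true for $\kappa_{s'}$, and again $J(s')<0$. □

PROOF OF THEOREM 3.2. We first show that $M_2(\theta,\cdot)$ satisfies (A.2) for each $\theta\ne0$.

Assume A5, and put $V=f''/f$. For $\mu>0$, define
$$R_\mu(x)=\frac{f(x+\mu)+f(x-\mu)}{2f(x)},\qquad A(z)=f(z)f'(z+\mu)-f'(z)f(z+\mu).$$
Then
$$2f(x)^2R_\mu'(x)=A(x)-A(x-\mu)=\int_{x-\mu}^xf(z)f(z+\mu)[V(z+\mu)-V(z)]\,dz.$$
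The integrand is odd about $-\mu/2$ and positive to the right of that point. For $x>0$, the midpoint of the interval of integration exceeds $-\mu/2$. Thus $R_\mu$ is strictly increasing on $(0,\infty)$.

Let $W=\alpha+\mathbf x'\theta$, which is not almost surely zero, by A2. The ratio of the densities of $|u-W|$ and $|u|$ is $ER_{|W|}(x)$, where $R_0=1$. This ratio is strictly increasing, so it crosses 1 exactly once. By Lemma A.3, $G_2(\beta,\cdot)-g_2(\cdot)$ satisfies (A.2) for every $\alpha$. Choosing the $\alpha$ which is optimal at the middle point $s$, we obtain (A.2) for $M_2(\theta,\cdot)$.

Under the Cauchy model, $M_2(\theta,s)=E\rho_2(\tau|u|/s)-E\rho_2(|u|/s)$, where $\tau=1+\sum|\theta_j|>1$. The density ratio $\tau(1+x^2)/(\tau^2+x^2)$ is strictly increasing, and Lemma A.3 applies again.

Now let $s_1<s<s_2$, and suppose that $t=\max\{t_2(s_1),t_2(s_2)\}$ is finite. If $\|\theta\|\ge t$, continuity gives $M_2(\theta,s_i)\ge\eta$ for $i=1,2$, so that $M_2(\theta,s)>\eta$. The closed set $\{\theta:M_2(\theta,s)\le\eta\}$ therefore lies in the open ball of radius $t$. Hence

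$$t_2(s)<\max\{t_2(s_1),t_2(s_2)\}\quad\text{whenever the right side is finite}. \tag{A.3}$$

Theorem 3.1 and (A.3) give $B_{MM}\le\max\{t_2(\sigma'),\ell\}$. Applying (A.3) to $\tilde\sigma<\sigma'<\sigma$ proves (i) and (iii).

For (ii), it remains to show that $B_{MM}\ge\ell$, which is the lower bound in (2.2). There are slopes $\theta^*$ with $M_2(\theta^*,\sigma)<\eta$ and norms approaching $\ell$. Once $\|\theta^*\|>B_S$, we also have $M_1(\theta^*,\sigma)>\eta$. Lemma A.2 then applies with $r=0$, $s=\sigma$ and the $\alpha^*$ which attains $M_2(\theta^*,\sigma)$. □

PROOF OF COROLLARY 3.1. Here $\ell=t_1(k\sigma)$. This tends to infinity with $k$, because $M_1(\theta,s)\to0$ as $s\to\infty$ for each $\theta$. Let $k_\varepsilon=\sup\{k\ge1:t_1(k\sigma)\le B_S\}$. Then $\ell>B_S$ for $k>k_\varepsilon$, while (A.3) gives $\ell<B_S$ for $1<k<k_\varepsilon$. Now apply Theorem 3.2. □

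We next collect some properties of the biweight when $Z$ is standard normal. Let $U$ be independent of $Z$, with distribution function $\rho$ on $[0,1]$. Then $n(s)=P(|Z|/U\le s)$, so $\phi(e^z)$ is the density of $\log|Z|-\log U$. It is log-concave, being a convolution of log-concave densities.

Define $T$ and $d$ on $[0,1]$ by
$$T(n(s))=n(ks),\qquad T(0)=0,\qquad T(1)=1,\qquad d(q)=T(q)-q.$$
Since $T'(n(s))=\phi(ks)/\phi(s)$ is nonincreasing, both $T$ and $d$ are concave. Moreover,

$$n(k\sigma)-n(k\gamma)-\eta=d(n(\sigma))-d(n(\gamma)). \tag{A.4}$$

The function $n(s)=E[2\Phi(sU)-1]$ is concave, and $\rho(x/k)\ge\rho(x)/k^2$. These two facts give

$$d(\delta)\le(k-1)\delta,\qquad d(1-\delta)\le(1-k^{-2})\delta. \tag{A.5}$$

Finally, integration by parts gives, with $P_s=2\Phi(s)-1$,
$$n(s)=P_s(1-3s^{-2}+9s^{-4}-15s^{-6})+2\Phi'(s)(s^{-1}-4s^{-3}+15s^{-5}),$$
$$\phi(s)=6P_s(s^{-2}-6s^{-4}+15s^{-6})+12\Phi'(s)(s^{-3}-15s^{-5}).$$
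Table 1 contains the only numerical evaluations used in the proofs.

TABLE 1. *Values of $n$ and $\phi$ under the Gaussian model, to within $10^{-5}$*

| $s$ | $n(s)$ | $\phi(s)$ | $s$ | $n(s)$ | $\phi(s)$ |
|---|---|---|---|---|---|
| 0.8 | 0.28186 | 0.26281 | 2 | 0.60244 | 0.40368 |
| 1 | 0.34578 | 0.31029 | 2.1 | 0.62210 | 0.40200 |
| 1.4 | 0.46164 | 0.37530 | 2.24 | 0.64791 | 0.39737 |
| 1.5 | 0.48789 | 0.38537 | 2.66 | 0.71426 | 0.37170 |
| 1.52 | 0.49300 | 0.38711 | 3 | 0.75735 | 0.34343 |
| 1.6 | 0.51302 | 0.39312 | 3.8 | 0.83043 | 0.27271 |
| 1.9 | 0.58172 | 0.40379 | 4.2 | 0.85612 | 0.24083 |

LEMMA A.4. *Let $0<\delta<1/2$. Then $d(\delta)>d(1-\delta)$ if $k\ge1.9$, and $d(\delta)<d(1-\delta)$ if $1<k\le1.4$.*

PROOF. Take $\gamma,\sigma$ with $n(\gamma)=\delta=1-n(\sigma)$. By Lemma A.3 with $X=(\sigma/\gamma)|Z|$ and $X_0=|Z|$, the function $k\mapsto n(k\sigma)-n(k\gamma)$ satisfies (A.2). At $k=1$ it equals $1-2\delta$. By (A.4), it therefore suffices to treat $k=1.9$ and $k=1.4$.

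Put $d^*(\delta)=d(1-\delta)$. We separate the concave functions $d$ and $d^*$ by straight lines. A concave function lies below its tangents, and it lies above a line on an interval if it does so at both ends.

*The case $k=1.9$.* Let $\delta_1=n(0.8)$ and $\delta_2=n(1.4)$. To four decimals, $d(\delta_1)=0.2111$ and $d(\delta_2)=0.2526$.

- On $(0,\delta_1]$, (A.5) bounds $d^*$ by a line through the origin whose value at $\delta_1$ is $0.2038$.
- On $[\delta_1,\delta_2]$, use the tangent to $d^*$ at $1-n(2)$, namely $0.22799+0.3244(\delta-0.39756)$. Its end values are $0.1905$ and $0.2488$.
- On $[\delta_2,1/2)$, use $\phi(2.66)<\phi(1.4)$, which shows that $d$ is strictly decreasing on $[\delta_2,1]$.

In each range, $d>d^*$.

*The case $k=1.4$.* Let $\delta_1=1-n(3)$, $\delta_2=1-n(1.9)$ and $\delta_3=1-n(1.6)$. The values of $d^*$ at these points are $0.0988$, $0.1325$ and $0.1349$.

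- On $(0,\delta_1]$, (A.5) bounds $d$ by $0.4\delta$, and $0.4\delta_1=0.0971$.
- On $[\delta_1,\delta_2]$, use the tangent to $d$ at $n(1)$, namely $0.11586+0.2095(\delta-0.34578)$. Its end values are below $0.0943$ and $0.1311$.
- On $[\delta_2,\delta_3]$, use the tangent to $d$ at $n(1.5)$, namely $0.13421+0.0432(\delta-0.48789)$. Its end values are below $0.1313$ and $0.1343$.
- On $[\delta_3,1/2)$, use $\phi(2.24)>\phi(1.6)$, which shows that $d$ is strictly increasing on $[0,1-\delta_3]$.

In each range, $d<d^*$. □

PROOF OF THEOREM 4.1. By Theorem 3.2(ii), we need only verify (4.1). Since $b\le1/2$, we have $g(\sigma)\le n(\gamma)$.

(i) Put $\delta=g(\sigma)$, so that $\delta\le n(\gamma)<n(\sigma)=1-\delta$. Lemma A.4 and concavity give $d(n(\gamma))>d(n(\sigma))$. Now use (A.4).

(ii) By Lemma A.3 with $X=(\sigma/\gamma)|Z|$ and $X_0=|Z|$, it suffices to show that $n(k\sigma)-n(k\gamma)$ has a nonpositive derivative at $k=1$. That is, we must show $\phi(\sigma)\le\phi(\gamma)$.

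For Cauchy $Z$, the function $\phi(e^z)$ is the convolution of $\pi^{-1}\operatorname{sech}z$ with the density of $-\log U$,
$$p(x)=6e^{-2x}(1-e^{-2x})^2\,1_{\{x>0\}}.$$
Write $\log\gamma=m-z_0$ and $\log\sigma=m+z_0$. Put $D(x)=p(m+x)-p(m-x)$ and $Q(z)=\phi(e^{m+z})-\phi(e^{m-z})$. Then
$$Q(z)=\int_0^\infty D(x)K(z,x)\,dx,\qquad K(z,x)=\frac{4\sinh z\,\sinh x}{\pi(\cosh2z+\cosh2x)}.$$

The function $(\log p)'(x)=-2+4/(e^{2x}-1)$ is convex. Hence $\log p(m+x)-\log p(m-x)$ is convex for $0\le x<m$ and vanishes at zero. For $x\ge m$ we have $D(x)\ge0$. So there is an $x_0\ge0$ with $D\le0$ on $(0,x_0)$ and $D\ge0$ on $(x_0,\infty)$.

For $z>z_0$, the ratio $K(z,x)/K(z_0,x)$ is increasing in $x$. Its value (or limit) $c_z$ at $x_0$ is positive, and $Q(z)\ge c_zQ(z_0)$. If $Q(z_0)>0$, it would follow that
$$g(\sigma)-n(\gamma)=\int_{z_0}^\infty Q(z)\,dz>0,$$
a contradiction. Hence $\phi(\sigma)-\phi(\gamma)=Q(z_0)\le0$. □

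The last lemma controls the intercept in Theorem 4.2.

LEMMA A.5. *Assume* (2.1) *with the biweight loss, and let $Y=Z/v+a$, where $Z$ is standard normal, $v>0$ and $a\in\mathbb R$.*

(i) $1-E\rho_2(Y)\ge T(1-E\rho_1(Y))$.

(ii) *Let $0\le r<1$ and $\lambda=\rho_2'(r)/\rho_1'(r)$, with $\lambda=k^{-2}$ if $r=0$. Then $\zeta=\rho_2-\lambda\rho_1$ attains its minimum at $r$. If $\phi(kv)\ge\lambda\phi(v)$, then $E\zeta(Y)\ge E\zeta(Z/v)$.*

PROOF. The inequalities are trivial for $a=0$, so by symmetry we take $a>0$. We use the fact that
$$\frac{\rho_1'(x)}{\rho_2'(x)}=k^2\left(\frac{(1-x^2)_+}{1-x^2/k^2}\right)^2$$
is nonincreasing on $(0,k)$.

(i) Choose $v_0<v$ with $g(v_0)=E\rho_1(Y)$. Put $\Delta(x)=P(|Y|>x)-P(|Z|/v_0>x)$, so that $\int_0^1\Delta\rho_1'=0$.

The ratio of the densities of $|Y|$ and $|Z|/v_0$ is proportional to $\exp\{-(v^2-v_0^2)x^2/2\}\cosh(v^2ax)$. Its logarithm is strictly concave in $x^2$ and tends to $-\infty$. So $\Delta'$ has sign pattern $(+,-,+)$ or $(-,+)$. Since $\Delta(0)=\Delta(\infty)=0$ and $\int_0^1\Delta\rho_1'=0$, there is an $x_0\in(0,1)$ with $\Delta>0$ on $(0,x_0)$ and $\Delta<0$ on $(x_0,\infty)$.

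With $c_0=\rho_1'(x_0)/\rho_2'(x_0)>0$, we get $\int_0^\infty\Delta(\rho_1'-c_0\rho_2')\ge0$. Hence $\int_0^\infty\Delta\rho_2'\le0$, that is, $E\rho_2(Y)\le g(kv_0)$. This is (i).

(ii) We have $\zeta'\le0$ on $(0,r)$ and $\zeta'\ge0$ on $(r,\infty)$, which proves the first claim. Let $p_v$ be the density of $Z/v$, and let $w(x)=\sinh(v^2ax)/x$, a positive increasing function on $[0,\infty)$. Then
$$\frac{\partial}{\partial a}E\zeta(Y)=2e^{-v^2a^2/2}\int_0^\infty x\zeta'(x)p_v(x)w(x)\,dx\ge e^{-v^2a^2/2}w(r)[\phi(kv)-\lambda\phi(v)]\ge0.\qquad\square$$

PROOF OF THEOREM 4.2. The first case is Theorem 3.2(ii). Suppose that (4.1) fails, and put $\delta=n(\gamma)$. Then
$$n(\sigma)=\bar b=1-\delta,\qquad\eta=1-2\delta,\qquad d(\delta)\le d(1-\delta).$$
Lemma A.4 shows that $k<1.9$.

Define $s_*\in(\gamma,\sigma]$ by $n(ks_*)=n(k\gamma)+\eta$. The compact set $\mathcal F$ contains $(\gamma,s_*)$. Hence $\tau^*=\max_{\mathcal F}s/v$ satisfies $\tau^*\ge s_*/\gamma>1$.

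*Step 1: only small residuals matter.* We claim that

$$\gamma\le v\le s\le\sigma\ \text{ and }\ s/v\ge s_*/\gamma\quad\Longrightarrow\quad r(v)^2<1/5\ \text{ and }\ v<2. \tag{A.6}$$

Since $n(ks_*)>n(\gamma)+\eta=n(\sigma)$, the number $h=ks_*/\sigma$ lies in $(1,k]$. Also, $v\le\gamma\sigma/s_*=k\gamma/h$. Because $n'$ is nonincreasing,
$$n(\sigma)-n(v)\ge n(ks_*/h)-n(k\gamma/h)\ge\eta/h\ge\eta/k.$$
Therefore
$$\rho(r(v))\le1-1/k<0.474<0.488=\rho(5^{-1/2}).$$
This also gives $n(v)<\delta+\eta/2=1/2<n(2)$, and (A.6) follows.

*Step 2: the lower bound.* Let $(v,s)\in\mathcal F$ attain $\tau^*$, and put $r=r(v)$. By (A.6), $r^2<1/5$. If $r+|a|\le1$, expansion gives
$$\tfrac12[\rho(r+a)+\rho(r-a)]-\rho(r)=a^2[3(1-5r^2)(1-r^2-a^2)+a^4]\ge0.$$
If $r+|a|>1$, then $\rho(r+a)+\rho(r-a)\ge1>2\rho(r)$. So condition (a) of Lemma A.2 holds.

For $s'\in(v,s)$, take $\beta^*=(0,\theta^*)$ with $(1+\|\theta^*\|^2)^{1/2}=s'/v$. At the scale $s'$, conditions (b) and (c) hold because $g(v)+\eta\rho(r)=\bar b$. Condition (d) holds because
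$$g(kv)+\eta\rho(r/k)\le g(ks)+\eta<g(ks')+\eta.$$
Letting $s'\uparrow s$ gives $(1+B_{MM}^2)^{1/2}\ge\tau^*$.

*Step 3: the upper bound.* Let $H\in V_\varepsilon$ and $s=s(H)$. By Theorem 3.2(i), an *MM*-estimate $\hat\beta=(\hat\alpha,\hat\theta)$ exists. Put $v=s(1+\|\hat\theta\|^2)^{-1/2}$. We must show that $s/v\le\tau^*$.

Choose $\beta_j$ with $L_1(\beta_j,s)\to\bar b$, and put $q_j=1-G_1(\beta_j,s)$. Then $\liminf q_j\ge\delta$ and $q_j\le n(s)\le1-\delta$. Lemma A.5(i) gives
$$L_2(\beta_j,s)\le L_1(\beta_j,s)-d(q_j).$$
By concavity, $d\ge d(\delta)$ on $[\delta,1-\delta]$. Hence
$$g(kv)\le L_2(\hat\beta,s)\le\bar b-d(\delta)=g(k\gamma),$$
and so $v\ge\gamma$.

If $s/v<s_*/\gamma$, we are done. Otherwise (A.6) applies. Take $r=r(v)$, with $\lambda$ and $\zeta$ as in Lemma A.5(ii). Since $\rho'$ increases on $[0,5^{-1/2}]$, we have $\lambda\le1/k$.

The function $x\phi(x)$ is log-concave in $\log x$, and $3.8\phi(3.8)>2\phi(2)$ by Table 1. As $v<2$ and $2<2k<3.8$, it follows that
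$$\frac{\phi(kv)}{\phi(v)}\ge\frac{\phi(2k)}{\phi(2)}\ge\frac1k\ge\lambda.$$
We may therefore apply Lemma A.5(ii). Using also $L_1(\hat\beta,s)\ge\bar b=g(v)+\eta\rho(r)$, we obtain
$$\begin{aligned}
g(ks)+\eta\ \ge\ L_2(\hat\beta,s)&=E_{H_o}\zeta(e_{\hat\beta}/s)+\eta E_{H^*}\zeta(e_{\hat\beta}/s)+\lambda L_1(\hat\beta,s)\\
&\ge g(kv)-\lambda g(v)+\eta\zeta(r)+\lambda\bar b\\
&=g(kv)+\eta\rho(r/k).
\end{aligned}$$
Thus $(v,s)\in\mathcal F$, and $s/v\le\tau^*$. □

PROOF OF THEOREM 5.1. By equivariance, we may take $u$ to be standard normal. Then $u-\mathbf x'\theta$ is distributed as $\tau Z$, where $\tau\ge1$ is random and independent of $Z$. The minimum in $M_i$ is attained at $\alpha=0$.

For each unit vector $\theta$, $M_1(t\theta,\sigma)$ increases to $n(\sigma)>\eta$ as $t\to\infty$. By continuity and compactness of the sphere, $B_S<\infty$.

Let $\|\theta\|\ge B_S$. Then $M_1(\theta,\sigma)\ge\eta$, which means that $En(\sigma/\tau)\le n(\gamma)$. By Jensen's inequality,
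$$En(k\sigma/\tau)=ET(n(\sigma/\tau))\le T(n(\gamma))=n(k\gamma)<n(k\sigma)-\eta,$$
where the last step uses (A.4) and Lemma A.4. Hence $M_2(\theta,\sigma)>\eta$.

The closed set defining $\ell$ thus lies in the open ball of radius $B_S$, and so $\ell<B_S$. Theorem 3.2(iii) completes the proof. □
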